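\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand\bib[1]{\bibitem[#1]{#1}}
\begin{document}

\centerline{\LARGE\bf Parallel Mean Curvature Spheres in}

\medskip

\centerline{\LARGE\bf Symmetric Spaces}

\vskip .5in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the two-spheres with nonzero parallel mean curvature in all
symmetric spaces of rank one, by means of a quadratic differential which is
holomorphic in every symmetric space. We also show that Hopf's uniqueness
theorem fails in higher rank: $S^3\times\R$ contains infinitely many
noncongruent immersed spheres with parallel mean curvature of any given
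positive length, and so does $H^3\times\R$ for any length greater than one.
\end{abstract}

\footnotetext{MSC 2020 -- primary: 53C42, 53C35; secondary: 53A10}

\sect{I - Introduction}

Hopf proved that a sphere immersed in $\R^3$ with constant mean curvature is
round. In higher codimension one asks for the immersed two-spheres whose mean
curvature vector $H$ is nonzero and parallel in the normal bundle. We call them
{\it PMC spheres}. Let $E^n(c)$ be the simply connected space form of curvature
$c$. By Yau's theorem [Y] and Hopf's argument, the PMC spheres of $E^n(c)$ are
minimal in geodesic hyperspheres, and so they are described by the work of
Calabi [C]. In particular they are {\it pseudo-umbilic}, that is,
$A_H=|H|^2I$.

Other symmetric spaces have been treated one at a time (see the survey
[M-T-V]). Abresch and Rosenberg [A-R] showed that a constant mean curvature
sphere of $E^2(c)\times\R$ is rotational and is determined by its mean
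curvature. No further PMC spheres occur in $S^2\times S^2$ and $H^2\times H^2$
(Torralbo and Urbano [T-U]), or in $S^2\times H^2$ (Stas and Van der Veken
[S-V]). Alencar, do Carmo and Tribuzy [A-C-T] proved that a PMC sphere of
$E^n(c)\times\R$ lies in a slice or is a rotation surface in $E^4(c)\times\R$.
The planes $\mathbb CP^2$ and $\mathbb CH^2$ contain no PMC sphere (Hirakawa
[Hi]). In complex space forms of higher dimension, Fetcu [F] showed that a PMC
sphere is pseudo-umbilic if its K\"ahler angle is constant. For a general
symmetric space, Ferreira and Tribuzy [F-T] proved that a surface with nonzero
parallel mean curvature is pseudo-umbilic or lies in the totally geodesic
submanifold generated by its second osculating space. Their theorem does not
determine the surfaces in either alternative.

In this paper we solve the problem for all spaces of rank one, and we show that
the answer is of a different nature in higher rank.

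Throughout, $S$ is a Riemannian symmetric space with curvature tensor $R$, and
$\varphi:M\to S$ is an isometric immersion of a connected oriented surface with
parallel mean curvature $H=h\nu$, where $h>0$ and $|\nu|=1$.

The two main results are these.

\head{Theorem 1}

{\it Let $S$ have rank one and let $\varphi:M\to S$ be a PMC sphere. Then
$\varphi=j\circ\varphi_0$, where $j:E^n(\kappa)\to S$ is a totally geodesic
isometric immersion of a real space form, and $\varphi_0$ is a minimal
immersion into a geodesic hypersphere of $E^n(\kappa)$ of curvature
$h^2+\kappa>0$.}

\medskip

Conversely, every such composition has parallel mean curvature of length $h$.
Thus Theorem 1 gives all PMC spheres of the complex and quaternionic projective
and hyperbolic spaces, in every dimension, and of the two Cayley planes.

\head{Theorem 2}

{\it Let $c\neq0$, $h>0$ and $h^2+c>0$. For infinitely many integers $k$ there
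is a PMC sphere in $E^3(c)\times\R$ with $|H|=h$, contained in no totally
geodesic hypersurface, on which the set where $A_H=h^2I$ consists of two points
and $k-1$ disjoint circles. In particular, there are infinitely many pairwise
noncongruent PMC spheres with $|H|=h$.}

\medskip

The papers [M-T-V] and [S-V] regard the PMC spheres of $E^3(c)\times\R$ as
classified by de Lira and Vit\'orio [L-V]. We have not been able to consult
[L-V], but Theorem 2 shows that round spheres and Abresch--Rosenberg spheres
are not a complete list. In Section IV we carry the new spheres over to all
irreducible symmetric spaces of higher rank, apart from four dual pairs.

\sect{II - Proof of Theorem 1}

Let $\alpha$ be the second fundamental form, so that
$H=\frac12\,{\rm tr}\,\alpha$. Put $A=A_\nu$ and $R_\nu=R(\cdot,\nu)\nu$, with
the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Our hypothesis reads
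$\nabla_X\nu=-AX$. The starting point holds in any rank.

\head{Theorem 3}

{\it Let $\zeta$ be a conformal coordinate on $M$ and $Z=\partial_\zeta$. The
quadratic differential
$$
Q=\big(2h\ip{AZ}{Z}+\ip{R_\nu Z}{Z}\big)\,d\zeta^2
$$
is holomorphic.}

\medskip

Up to constant factors, $Q$ specializes to the differentials of [A-R], [A-C-T]
and [F], and to the one found in [L-V] and [K] for products of two space forms.
A unified description in dimension three, through a Gauss map, is given in
[R-R].

\head{Proof of Theorem 3:}

We have $(\nabla_Z\alpha)(\bar Z,Z)=\ip{Z}{\bar Z}\nabla^\perp_ZH=0$, so the
Codazzi equation gives
$$
\bar Z\ip{AZ}{Z}=\ip{R(\bar Z,Z)Z}{\nu}=\ip{R(Z,\bar Z)\nu}{Z}.
$$
The vector $\nabla_{\bar Z}Z$ is a multiple of $\nu$, and
$\nabla_{\bar Z}\nu+h\bar Z$ is a multiple of $Z$. Since $R$ is parallel,
$$
\bar Z\ip{R(Z,\nu)\nu}{Z}=2\ip{R(Z,\nabla_{\bar Z}\nu)\nu}{Z}
=-2h\ip{R(Z,\bar Z)\nu}{Z}.
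$$
The two contributions cancel. \qed

\bigskip

Let now $M$ be a sphere. Then $Q=0$, which means that for every orthonormal
tangent basis $e_1,e_2$
\begin{equation}\label{Q}
2h\big(\ip{Ae_1}{e_1}-\ip{Ae_2}{e_2}\big)=\ip{R_\nu e_2}{e_2}-\ip{R_\nu e_1}{e_1}.
\end{equation}
We shall compare this with the Ricci equation
\begin{equation}\label{ricci}
(R(e_1,e_2)\nu)^\perp=\alpha\big((A-hI)e_1,e_2\big)-\alpha\big(e_1,(A-hI)e_2\big).
\end{equation}

If $S$ has constant curvature, (\ref{Q}) says that $A=hI$. Otherwise $S$ is a
projective or hyperbolic space over $\mathbb K=\mathbb C$, $\mathbb H$ or
$\mathbb O$, with sectional curvatures between $c$ and $4c$ for some $c\ne0$.
We recall the structure of its curvature tensor (see [B-T-V, Chapter 4] and
[C-D-K-R]; passing to the compact dual only changes the sign of $R$).

The space $\nu^\perp$ is the sum of the eigenspaces $V_1$ and $V_2$ of $R_\nu$
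with eigenvalues $c$ and $4c$, and $\R\nu\oplus V_2$ is the $\mathbb K$-line
through $\nu$. There is a linear map $z\mapsto J_z$ from $V_2$ to the skew
endomorphisms of $V_1$, with $J_z^2=-|z|^2I$, which has the two properties
below. Define $[x,x']\in V_2$ by $\ip{[x,x']}{z}=\ip{J_zx}{x'}$. Then, for
$x,x'\in V_1$ and $z,z'\in V_2$,
\begin{equation}\label{curv}
R(x+z,x'+z')\nu=c\,\big(J_zx'-J_{z'}x-2[x,x']\big),
\end{equation}
\begin{equation}\label{J2}
z\perp z'\ \Longrightarrow\ J_zJ_{z'}x=J_{z''}x\ \text{ for some }z''\in V_2 .
\end{equation}
For $\mathbb K=\mathbb C,\mathbb H$, the $J_z$ are the multiplications by
imaginary scalars.

\head{Lemma 1}

{\it We have $A=hI$ on $M$. Moreover, either $TM\subset V_2$ everywhere, or
$TM\subset V_1$ and $[e_1,e_2]=0$ everywhere, for the bracket just defined.}

\head{Proof of Lemma 1:}

Split an oriented orthonormal basis as $e_i=x_i+z_i\in V_1\oplus V_2$, and put
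$$
w=[x_1,x_2],\qquad \Lambda=J_{z_1}x_2-J_{z_2}x_1,
$$
$$
\rho=(|x_1|^2+|x_2|^2)^{1/2},\qquad \sigma=(|z_1|^2+|z_2|^2)^{1/2}.
$$
These do not depend on the basis, and $\rho^2+\sigma^2=2$. Let $\delta$ be the
maximum of $|x_2|^2-|x_1|^2$ over all such bases. By (\ref{Q}), the norm of
$A-hI$ is a fixed positive multiple of $\delta$. Since $|z_i|^2=1-|x_i|^2$,
\begin{equation}\label{norms}
|x_2|^2-|x_1|^2=|J_{z_1}x_2|^2-|J_{z_2}x_1|^2 .
\end{equation}
The right side is at most $|\Lambda|(|z_1||x_2|+|z_2||x_1|)$. Therefore
\begin{equation}\label{key}
\delta\le\rho\sigma|\Lambda| .
\end{equation}

By (\ref{curv}) we have $R(e_1,e_2)\nu=c(\Lambda-2w)$, and the definition of
the bracket gives $\ip{\Lambda-2w}{e_i}=-3\ip{w}{z_i}$. At each point choose
the basis so that $\ip{w}{z_2}=0$, and let $t=\ip{w}{z_1}$. The normal part of
$\Lambda-2w$ is then $\Lambda-2w+3te_1$. Taking its components in $V_1$ and
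$V_2$, we get from (\ref{ricci}) a constant $C$ such that
\begin{equation}\label{bound}
|\Lambda+3tx_1|+|3tz_1-2w|\le C\delta .
\end{equation}

Let $p$ be a point where $\delta=0$. At $p$ the vectors $x_1,x_2$ are
orthogonal and of equal length, and so are $z_1,z_2$. By (\ref{bound}),
$J_{z_1}x_2=J_{z_2}x_1-3tx_1$. The two terms on the right are orthogonal, so
(\ref{norms}) gives $tx_1=0$. Hence $t=0$, because $x_1=0$ implies $w=0$. Then
(\ref{bound}) gives $\Lambda=0$ and $w=0$. If $z_1\neq0$, then by (\ref{J2})
$$
x_2=-|z_1|^{-2}J_{z_1}J_{z_2}x_1=J_zx_1
$$
for some $z\in V_2$, and so $|x_2|^2=\ip{w}{z}=0$. Thus $\rho\sigma=0$ at $p$.

It follows that, near $p$, the number $|z_1|^2$ is close to $0$ or to $1$. Now
$\ip{3tz_1-2w}{z_1}=t(3|z_1|^2-2)$. So (\ref{bound}) bounds first $|t|$, and
then $|\Lambda|$, by a constant times $\delta$. By (\ref{key}) we obtain
$\delta\le C'\rho\sigma\delta$ near $p$. As $\rho\sigma$ vanishes at $p$, this
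forces $\delta=0$ in a neighbourhood of $p$.

The zero set of $\delta$ is therefore open and closed. It is not empty, since
otherwise the eigenspaces of $A$ would give a line field on the sphere. Hence
$\delta$, $w$ and $\rho\sigma$ vanish identically. By connectedness,
$\rho\equiv0$ or $\sigma\equiv0$. \qed

\head{Lemma 2}

{\it The immersion $\varphi$ factors through a totally geodesic isometric
immersion of $E^n(4c)$ or of $E^n(c)$, for some $n$.}

\head{Proof of Lemma 2:}

Suppose first that $TM\subset V_2$, and let $L=\R\nu\oplus V_2$. The unit
spheres of the $\mathbb K$-lines of a tangent space of $S$ are the fibres of a
Hopf fibration, which is preserved by parallel transport. In a parallel frame
along a curve of $M$, the vector $\nu$ moves tangentially to these fibres,
because $\nabla_X\nu=-hX\in L$. So it stays in one fibre, and $L$ is parallel.
A parallel, $R$-invariant subbundle containing $TM$ is tangent to a totally
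geodesic submanifold containing $\varphi(M)$ ([E-T]). Here this submanifold is
a projective or hyperbolic $\mathbb K$-line, of constant curvature $4c$.

Suppose now that $TM\subset V_1$ and $[e_1,e_2]=0$. Then $\mathbb K\ne\mathbb O$,
since in that case $\dim V_1=8$, $\dim V_2=7$, and the vectors $J_ze_1$ fill
the orthogonal complement of $e_1$ in $V_1$. So $S$ is the quotient, by the unit
scalars, of the quadric $N=\{\ip xx=1/c\}$ in a $\mathbb K$-vector space. Here
$\ip{\cdot}{\cdot}$ is the real part of a Hermitian form, which is definite if
$c>0$ and of index one if $c<0$. Let $\Omega=\ip{I\cdot}{\cdot}$, where $I$ is
multiplication by any imaginary scalar. A real subspace is called totally real
if all these forms vanish on it.

The horizontal lifts of $e_1,e_2,\nu$ span a totally real subspace. The forms
$\Omega$ give the curvature of the bundle $N\to S$, so its pullback to $M$ is
flat. As $M$ is simply connected, $\varphi$ has a horizontal lift $F:M\to N$.
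Let $\tilde\nu$ be the horizontal lift of $\nu$. The radial and vertical
components of $d\tilde\nu$ vanish, because
$\ip{\tilde\nu}{dF}=\Omega(\tilde\nu,dF)=0$. Hence
\begin{equation}\label{lift}
d\tilde\nu=-h\,dF,\qquad \Delta F=2h\tilde\nu-2cF .
\end{equation}
Thus $F_0=\tilde\nu+hF$ is constant, and $\psi=cF-h\tilde\nu$ satisfies
$$
(h^2+c)F=\psi+hF_0,\qquad \Delta\psi=-2(h^2+c)\psi,\qquad
\Omega(F_0,\psi)=\Omega(\psi,d\psi)=0 .
$$
If $h^2+c\le0$, then $\psi$ is constant, and $\Delta F=-2\psi$ makes $F$
constant. So $h^2+c>0$.

We claim that $\psi(M)$ spans a totally real subspace. The argument is Calabi's
[C]; compare [B-J-R-W]. Write $\partial=\partial_\zeta$ and extend $\Omega$
bilinearly to the complexification of the underlying real space. For $i\ge1$,
$\bar\partial\partial^i\psi$ is a linear combination of
$\psi,\dots,\partial^{i-1}\psi$. Assume that
$\Omega(\partial^i\psi,\partial^j\psi)=0$ whenever $i+j<d$; this holds for
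$d=2$. If $i+j=d$ and $i,j\ge1$, then
$\Omega(\partial^i\psi,\partial^j\psi)\,d\zeta^d$ is a globally defined
holomorphic differential on the sphere, so it vanishes. Also
$\Omega(\psi,\partial^d\psi)=-\Omega(\partial\psi,\partial^{d-1}\psi)=0$.
Hence $\Omega(\partial^i\psi,\partial^j\psi)=0$ for all $i,j$.

Next, $\Omega(\partial^i\psi,\bar\partial^j\psi)=0$ for all $i,j$. For $i=0$
this follows by conjugation. For $i\geq1$ it follows by induction on $j$,
applying $\bar\partial$. Mixed derivatives of $\psi$ are combinations of $\psi$
and its pure derivatives. So the real span $P_0$ of $\psi$ and all its
derivatives at one point is totally real. If a linear form annihilates $P_0$,
its composition with $\psi$ is an eigenfunction of $\Delta$ vanishing to
infinite order, and is therefore zero. Thus $P_0$ is the span of $\psi(M)$, and
the claim follows.

Consequently $P=P_0+\R F_0$ is totally real and contains $F(M)$. The component
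of $P\cap N$ containing $F(M)$ is horizontal and totally geodesic in $N$, and it
is a space form $E^n(c)$. Its projection to $S$ is the required
immersion. \qed

\bigskip

To finish the proof of Theorem 1 we may now assume that $S=E^n(\kappa)$, with
$\kappa\ne0$, and that $A=hI$. Realize $S$ in the real quadric
$\ip xx=1/\kappa$. Equations (\ref{lift}) hold for $\varphi$ and $\nu$, with
$\kappa$ in place of $c$. As above, $F_0=\nu+h\varphi$ is constant and
$h^2+\kappa>0$. We have $\ip{F_0}{\varphi}=h/\kappa$ and
$\ip{F_0}{F_0}=(h^2+\kappa)/\kappa$, so $F_0$ is timelike if $\kappa<0$. Hence
$\varphi(M)$ lies in a geodesic hypersphere with unit normal $\nu$ and
curvature $h^2+\kappa$. Since $H$ is normal to this hypersphere, $\varphi$ is
minimal in it. \qed

\sect{III - Proof of Theorem 2}

We study rotation surfaces with $Q=0$. They are governed by a flow in dimension
three, and the spheres are the orbits which leave the axis of rotation and come
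back to it. We continue the flow through the axis and obtain a return map which
preserves a finite area. If there were too few spheres, a power of this map
would move a certain arc as an irrational rotation does. We exclude this by
studying the map near the Abresch--Rosenberg sphere. The use of an area
preserving return map is modelled on the theory of closed geodesics of Birkhoff
and Franks [Fr], but no result of that theory is needed.

Fix $c$ and $h$ as in Theorem 2. For $|u|\le1$ put
$$
q=\frac{cu^2}{4h},\qquad k_1=h+q,\qquad k_2=h-q .
$$
Both $k_1$ and $k_2^2+c$ have positive lower bounds. Consider the system
\begin{equation}\label{sys}
\begin{gathered}
u'=k_1v-B\mu,\qquad v'=-k_1u,\qquad \mu'=Bu,\\
B'=-2\omega B-cu\mu,\qquad \omega'=-\omega^2-K,
\end{gathered}
\end{equation}
where $K=k_1k_2-B^2+c(1-u^2)$, on the set
$$
\mathcal P=\{(u,v,\mu,B,\omega):\ u^2+v^2+\mu^2=1,\ \ \omega u=k_2v+B\mu\}.
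$$
On $\mathcal P$ we have $(u,\mu)\neq(0,0)$. So the two constraints have
independent differentials, and $\mathcal P$ is a smooth three-manifold.

The first constraint is clearly preserved by (\ref{sys}). Assuming it, let
$r>0$ solve $r'=\omega r$ and put $D=r(\omega u-k_2v-B\mu)$. Differentiation
gives
$$
(ru)'=D+2hrv,\qquad D'=\frac{cuv}{2h}\,D .
$$
So $\mathcal P$ is invariant. On $\mathcal P$ the first identity gives
$q'+2\omega q=cuv$, and with this one checks that $r^2(\omega^2+B^2+k_2^2+c)$
is constant. We therefore take
$$
r=(\omega^2+B^2+k_2^2+c)^{-1/2}.
$$
This is a bounded function on $\mathcal P$, with $r'=\omega r$, $r''=-Kr$ and
$|r'|\le1$. The sets $\{r\ge\epsilon\}$, $\epsilon>0$, are compact.

The system has three symmetries: the change of sign of $(\mu,B)$; the change of
sign $\tau$ of $(u,v,\mu)$; and the {\it reversal}, which changes the sign of
$(u,\omega)$ and of the variable $s$.

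For $a\in[0,1]$ we define the {\it polar solution} by the initial values
$$
r=u=B=0,\qquad r'=1,\qquad v=a,\qquad \mu=\sqrt{1-a^2}\qquad\text{at } s=0.
$$
To construct it, write $r=sg$, integrate the first three equations of
(\ref{sys}) from $0$, and replace the other two by
$$
g(s)=1-s^2\!\int_0^1\! t(1-t)(Kg)(st)\,dt,\qquad
B(s)=-\frac{cs}{g(s)^{2}}\int_0^1\! t^2(g^2u\mu)(st)\,dt .
$$
This is a fixed point problem for a contraction on a ball of bounded
holomorphic functions on a small disc. Its solution depends analytically on
$v(0)$, $\mu(0)$ and $h$. By uniqueness, $r$ and $u$ are odd, and $v,\mu,B$ are
even. At $s=0$ we have $D=0$ and $r'^2+r^2(B^2+k_2^2+c)=1$. So for $s>0$ we get
a solution in $\mathcal P$ with the above function $r$.

In order to pass through $r=0$, put $y=r^2$ and $U=ru$. Then
\begin{equation}\label{red}
y''=2-4(h^2+c)y+3cU^2,\qquad U'=2h\sqrt y\,v,\qquad v'=-k_1u .
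\end{equation}
The map $(y,y',U,v):\mathcal P\to\R^4$ determines $\mu^2$, $B^2$ and $B\mu$, so
it identifies only $(\mu,B)$ with $(-\mu,-B)$. Let $\mathcal X$ be the union of
its image and the {\it axis} $\{(0,0,0,v):|v|\le1\}$. Since $|y'|\le2r$ and
$|U|\le r$, the set $\mathcal X$ is compact.

A {\it motion} is a continuous curve $(y,y',U,v)$ in $\mathcal X$ which
satisfies the first two equations of (\ref{red}) everywhere, and the third one,
with $u=U/\sqrt y$, wherever $y>0$. It meets the axis at isolated times,
because $y''=2$ there. Between these times it is the image of a solution of
(\ref{sys}). Both $\tau$ and the reversal take motions to motions.

\head{Lemma 3}

{\it Through each point of $\mathcal X$ there is exactly one motion. It is
defined on $\R$ and depends continuously on the point. It is invariant under
the reversal about any time at which it meets the axis.}

\head{Proof of Lemma 3:}

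Off the axis, local existence and uniqueness are clear. At the axis, existence
follows from the polar solutions and the symmetries. For uniqueness, take a
motion with $y(0)=0$ and put $Y=y/s^2$ for $s>0$. Then $Y\to1$ as $s\to0$, and
\begin{align*}
Y(s)&=1-s^2\int_0^1t^2(1-t)\big((4h^2+4c-3cu^2)Y\big)(st)\,dt,\\
u(s)&=\frac{2hs}{\sqrt{Y(s)}}\int_0^1t\,(\sqrt Y\,v)(st)\,dt,\qquad
v(s)=v(0)-\int_0^sk_1u .
\end{align*}
For two motions with the same $v(0)$, the uniform distance between the triples
$(Y,u,v)$ on $(0,\epsilon]$ is thus at most $C\epsilon$ times itself. So it
vanishes for small $\epsilon$. The reversal gives uniqueness for $s<0$, and
also the last assertion.

All motions have a common Lipschitz constant and $\mathcal X$ is compact, so
they extend to $\R$. A locally uniform limit of motions is a motion. Continuous
dependence now follows from uniqueness and the Arzel\`a--Ascoli theorem. \qed

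\bigskip

The set $\{U=v=0\}$ is invariant. Along any other motion let
$\Theta=\arg(v+iU)$. Off the axis,
$$
\Theta'=r\,\frac{2hv^2+k_1u^2}{v^2+r^2u^2}\ \ge\ \epsilon r
$$
for a constant $\epsilon>0$. Since $y''\ge2-Cr$ and $y'$ is bounded, the
integral of $r$ over any half-line diverges. So $\Theta$ is an increasing
homeomorphism of $\R$. The axis can be met only when $\Theta\in\pi\mathbb Z$.

We say that $a\in(0,1]$ is {\it closing of order $k$} if the motion starting at
$(0,0,0,a)$, with $\Theta=0$, first returns to the axis when $\Theta=k\pi$.

\head{Lemma 4}

{\it If $a$ is closing of order $k$, there is a PMC sphere in $E^3(c)\times\R$
with $|H|=h$ on which $\{A=hI\}$ consists of two points and $k-1$ circles. If
$a<1$, it lies in no totally geodesic hypersurface.}

\head{Proof of Lemma 4:}

Let $\ell$ be the time of first return, and take the polar solution on
$(0,\ell)$. Give $(0,\ell)\times S^1$ the metric $ds^2+r^2d\theta^2$ and the
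frame $e_1=\partial_s$, $e_2=\partial_\theta/r$. Take a trivial normal bundle
with parallel orthonormal frame $\nu,\eta$, and define
$$
A_\nu={\rm diag}(k_1,k_2),\qquad A_\eta={\rm diag}(-B,B),\qquad
\xi=ue_1+v\nu+\mu\eta .
$$
By the parities of the polar solution, and since $q(0)=B(0)=0$, these data
extend smoothly over the pole $s=0$. By Lemma 3, near $s=\ell$ the solution is
a polar solution up to the symmetries. So the data are smooth on a sphere $M$.

The first three equations of (\ref{sys}) and the two constraints say that $\xi$
is a unit section, parallel for the connection given by the Gauss and
Weingarten formulas. Let $R$ be the curvature tensor of $E^3(c)\times\R$,
written with $\xi$ as the vertical vector. Then
\begin{gather*}
R(e_1,e_2)e_2=c(e_1-u\xi),\qquad R(e_1,e_2)e_1=-c(1-u^2)e_2,\\
\ip{R(e_1,e_2)\nu}{\eta}=0 .
\end{gather*}
The Gauss equation is $r''=-Kr$. The Codazzi equations are $q'+2\omega q=cuv$
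and $B'+2\omega B=-cu\mu$. The Ricci equation is $[A_\nu,A_\eta]=0$. All of
them hold. By the fundamental theorem of submanifolds ([E-T]; see also
[L-T-V]), such data on a simply connected surface are induced by an isometric
immersion into $E^3(c)\times\R$, with $\xi$ the unit vertical field.

Its mean curvature is $h\nu$, which is parallel. We have $A_\nu=hI$ exactly
where $u=0$, that is, where $\Theta=0,\pi,\dots,k\pi$. Finally, a totally
geodesic hypersurface is part of a slice or of a cylinder $E^2(c)\times\R$. For
a surface in a slice we would have $v\equiv0$, and for a surface in a cylinder
$\mu\equiv0$. Both fail at $s=0$ when $0<a<1$. \qed

\bigskip

It remains to prove that the orders of the closing values are unbounded. Let
$$
\Sigma=\{(y,y',U,v)\in\mathcal X:\ v=0,\ U>0\}.
$$
For $x\in\Sigma$, follow the motion from $x$ to the next zero of $v$ and then
apply $\tau$. By Lemma 3 and the monotonicity of $\Theta$, this defines a
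homeomorphism $T:\Sigma\to\Sigma$.

Over $\Sigma$ we have $u=\sqrt{1-\mu^2}$, $B=bu$ and $\omega=b\mu$, with
$(\mu,b)\in(-1,1)\times\R$. So $\Sigma$ is this strip modulo
$(\mu,b)\sim(-\mu,-b)$, and it is homeomorphic to a plane. Let $o$ be the class
of $(0,0)$. The reflection $x\mapsto x^*$ which changes the sign of $b$ is
induced by the reversal composed with $\tau$. Hence it conjugates $T$ to
$T^{-1}$. We shall use the disjoint open sectors
$$
\mathcal C=\{cb\mu<0\}=\{c\mu\mu'<0\},\qquad \mathcal C^*=\{c\mu\mu'>0\}.
$$

For $a\in(0,1]$, let $\gamma(a)\in\Sigma$ be the point at which the motion from
$(0,0,0,a)$ reaches $\Theta=\pi/2$. Running the motion backwards shows that
$\gamma$ is injective and proper. Its image $\Gamma$ is closed, and it has
measure zero because it is the image of a smooth curve in the strip. We have
$\gamma(1)=o$, and Lemma 3 gives
\begin{equation}\label{mirror}
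T^{-1}\gamma(a)=\gamma(a)^* .
\end{equation}
The motion from $x\in\Sigma$ meets the axis before the next zero of $v$ if and
only if $x\in\Gamma^*=T^{-1}\Gamma$. So $a$ is closing of order $k$ if and only
if $k$ is the least positive integer with $T^k\gamma(a)\in\Gamma$. In that case
the motion is symmetric about two different times. It is then periodic, and
$\gamma(a)$ is a periodic point of $T$.

By (\ref{mirror}), $T(o)=o$ and $a=1$ is closing of order one. This value, for
which $\mu=B=0$, gives the Abresch--Rosenberg sphere in $E^2(c)\times\R$.

\head{Lemma 5}

{\it The map $T$ preserves the measure $k_1(b^2+k_2^2+c)^{-3/2}\,d\mu\,db$,
which is finite and positive on nonempty open sets.}

\head{Proof of Lemma 5:}

Where $u\ne0$, use $(v,\mu,B)$ as coordinates on $\mathcal P$. The vector field
of (\ref{sys}) is $uV$, where
$$
V=\big(-k_1,\ B,\ -2B(k_2v+B\mu)/u^2-c\mu\big).
$$
Using $u^2=1-v^2-\mu^2$, we find
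$$
{\rm div}\,V=\frac{2(q-k_2)v-4B\mu}{u^2}=-V\big(\log(r^3/|u|)\big).
$$
So the flow preserves the density $r^3u^{-2}\,dv\,d\mu\,dB$. Up to a constant,
$u^{-2}\,dv\,d\mu\,dB$ is the Euclidean density of $\R^5$ divided by the
differentials of the two constraints. Hence our density extends smoothly over
$u=0$, and is invariant on all of $\mathcal P$. It is also invariant under the
symmetries.

Its flux through $\{v=0,\ u>0\}$ is
$k_1r^3u^{-1}\,d\mu\,dB=k_1r^3\,d\mu\,db$, which is the stated measure. It is
therefore preserved by $T:\Sigma\setminus\Gamma^*\to\Sigma\setminus\Gamma$,
and $\Gamma$, $\Gamma^*$ are null sets. The measure is finite because $k_2^2+c$
has a positive lower bound. \qed

\bigskip

Along a solution of (\ref{sys}), the functions $\mu$ and $W=yB$ satisfy the
linear system
\begin{equation}\label{lin}
\mu'=uW/y,\qquad W'=-cyu\mu .
\end{equation}

\head{Lemma 6}

{\it Take the coefficients of (\ref{lin}) from the motion starting at
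$(0,0,0,a)$, $a\in(0,1]$, and let $s_1$ be the first positive zero of $v$. Let
$(\mu,W)$ be any nonzero solution on $(0,s_1]$ such that $\mu$ is bounded and
$W\to0$ as $s\to0$. Then $c\mu\mu'<0$ at $s_1$. In particular,
$\gamma(a)\in\mathcal C$ for $a<1$.}

\head{Proof of Lemma 6:}

On $(0,s_1]$ we have $u>0$ and $v\ge0$. From (\ref{lin}) we get
$|W(s)|\le Cs^3\sup_{(0,s]}|\mu|$, and then $|\mu'(s)|\le Cs\sup_{(0,s]}|\mu|$.
So $\mu$ has a limit at $0$, and the limit is nonzero because the solution is
nonzero. We may assume that it is positive.

If $c<0$, both $\mu$ and $W$ increase, and the assertion follows. Let $c>0$. As
long as $\mu>0$, the function $W$ is negative and decreasing. By (\ref{red}) we
have $(qy)'=cyuv$, so on this interval
$$
(vW+qy\mu)'=-huW>0 .
$$
At a first zero of $\mu$ in $(0,s_1]$ we would therefore have $vW>0$, which is
impossible. So $\mu>0$ and $W<0$ at $s_1$. \qed

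\head{Lemma 7}

{\it If $x\in\mathcal C$ is close enough to $o$, then $T(x)\in\mathcal C$.}

\head{Proof of Lemma 7:}

Along a solution of (\ref{sys}) in $\mathcal P$ put $m=r'\mu+uW/r$. From
(\ref{sys}), the second constraint and the definition of $r$ we obtain
\begin{align}
m'&=k_1vW/r-r(k_1k_2+c)\mu,\label{m1}\\
r'm&=\big(1-y(k_2^2+c)\big)\mu+k_2vW.\label{m2}
\end{align}

Suppose that $x_n\in\mathcal C$, $x_n\to o$ and $T(x_n)\notin\mathcal C$.
Parametrize the motion from $o$ to the next zero of $v$ by $[-\ell,\ell]$. It
meets the axis only at $s=0$, where $v=-1$. Start the motion from $x_n$ at time
$-\ell$, and let $\ell_n\to\ell$ be the next zero of $v$. By Lemma 6,
$\Gamma^*\subset\mathcal C^*\cup\{o\}$. So on $[-\ell,\ell_n]$ this motion
misses the axis, and it lifts to $\mathcal P$. Let $(\mu_n,W_n,m_n)$ be the
triple $(\mu,W,m)$ of the lift, multiplied by a positive constant so that
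\begin{equation}\label{norm}
\max_{[-\ell,\ell_n]}\big(|\mu_n|+|W_n|+|m_n|\big)=1 .
\end{equation}
The linear relations (\ref{lin}), (\ref{m1}) and (\ref{m2}) remain valid, with
the coefficients of the $n$-th motion.

Fix a small $\epsilon>0$ and let $I=[-\epsilon,\epsilon]$. Below, $C$ and
$O(1)$ are independent of $n$ and $\epsilon$. For large $n$, the $n$-th motion
satisfies on $I$
$$
y''\ge1,\qquad v\le-\tfrac12,\qquad y(k_2^2+c)\le\tfrac12 ,
$$
and $y$ has its minimum on $I$ at a point $s_n\to0$. Hence $r\ge|s-s_n|/2$ on
$I$. Since $|W_n'|\le C$, equation (\ref{m1}) gives
\begin{equation}\label{log}
m_n'=\frac{k_1v}{r}\,W_n(s_n)+O(1)\qquad\text{on } I .
\end{equation}
By Fatou's lemma, $\int_I ds/r\to\infty$. As $m_n$ is bounded and $k_1v$ has a
negative upper bound, we conclude that $W_n(s_n)\to0$.

A subsequence of $(\mu_n,W_n)$ converges, away from $s=0$, to solutions of
(\ref{lin}) along the motion from $o$, one on $[-\ell,0)$ and one on
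$(0,\ell]$. Both are bounded and satisfy $|W|\le C|s|$. After applying the
symmetries, we can use Lemma 6 with $a=1$ on each side. If the right solution
were nonzero, it would have $c\mu\mu'<0$ at $\ell$, and then
$T(x_n)\in\mathcal C$ for large $n$. If the left solution were nonzero, it
would have $c\mu\mu'>0$ at $-\ell$, and then $x_n\in\mathcal C^*$ for large $n$.
So both vanish, and $\mu_n,W_n,m_n$ tend to zero uniformly outside the interior
of $I$.

Integrate (\ref{log}) over $I$ once more. The first term on the right does not
change sign, so the integral of its absolute value is at most
$C\epsilon+o(1)$. Therefore $|m_n|\le C\epsilon+o(1)$ on $I$. The same bound
holds for $W_n$, and then for $\mu_n$ by (\ref{m2}). For small $\epsilon$ this
contradicts (\ref{norm}). \qed

\bigskip

We can now complete the proof of Theorem 2. By Lemmas 6 and 7 and by
(\ref{mirror}), for each fixed $j\ge0$ and all $a<1$ close enough to $1$,
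\begin{equation}\label{germs}
T^j\gamma(a)\in\mathcal C,\qquad
T^{-j-1}\gamma(a)=\big(T^j\gamma(a)\big)^*\in\mathcal C^* .
\end{equation}

Suppose that all closing values have order at most $k_0$. Then the closing
values are the $a$ such that $T^j\gamma(a)\in\Gamma^*$ for some $0\le j<k_0$.
They form a closed subset of $(0,1]$, in which $1$ is isolated by
(\ref{germs}). So there is $a_0\in[0,1)$, either zero or closing, such that
$(a_0,1)$ contains no closing value.

Extend $T$ to the sphere $\Sigma\cup\{\infty\}$ and put $\gamma(0)=\infty$. The
point $\gamma(a_0)$ is periodic. Let $G$ be a positive even power of $T$ which
fixes it. Then $G$ preserves the orientation and the measure of Lemma 5, which
we normalize to total mass one and denote by $|\cdot|$. The arcs
$$
\beta_j=G^j\gamma([a_0,1]),\qquad j\in\mathbb Z,
$$
all join $o$ to $\gamma(a_0)$. Their interiors are pairwise disjoint, because
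no value in $(a_0,1)$ is closing. They have measure zero.

For $i<j$, the union $\beta_i\cup\beta_j$ is a Jordan curve. Let $D_{ij}$ be
the complementary disc on the left of $\beta_i$, oriented from $o$. Then
$0<|D_{ij}|<1$ and $G(D_{ij})=D_{i+1,j+1}$. Three of the arcs divide the sphere
into three discs. So for $i<j<l$ we have
$$
|D_{ij}|+|D_{jl}|\equiv|D_{il}|\pmod1,
$$
and the interior of $\beta_l$ lies in $D_{ij}$ if and only if
$|D_{il}|<|D_{ij}|$. It follows that $|D_{ij}|\equiv(j-i)\vartheta$, where
$\vartheta=|D_{01}|$. Since $|D_{ij}|$ is never an integer, $\vartheta$ is
irrational. Hence the numbers $|D_{-2,l}|$, $l\ge0$, are dense in $(0,1)$. Each
of the two discs bounded by $\beta_{-2}\cup\beta_{-1}$ therefore contains the
interior of some $\beta_l$ with $l\ge0$.

On the other hand, by (\ref{germs}), the arcs $\beta_{-2}$ and $\beta_{-1}$
leave $o$ inside $\mathcal C^*$. So for small $\epsilon$ they miss the sector
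$\mathcal C\cap\{\mu^2+b^2<\epsilon\}$, which is connected in $\Sigma$. Again
by (\ref{germs}), this sector meets every $\beta_l$ with $l\ge0$. So all these
arcs lie on the same side of $\beta_{-2}\cup\beta_{-1}$, a contradiction.

The orders are thus unbounded, and Theorem 2 follows from Lemma 4. \qed

\sect{IV - Remarks}

\noindent{\bf 1 -}

A minimal two-sphere of a unit sphere has area in $4\pi\mathbb Z$ ([B]). So in
Theorem 1 the area of $M$ is an integer multiple of $4\pi/(h^2+\kappa)$.

In $\mathbb CP^n$ and $\mathbb CH^n$ the complex lines are too small to contain
a PMC sphere. Every PMC sphere therefore lies in a totally geodesic $\R P^n$ or
$\R H^n$, and the assumption on the K\"ahler angle in [F] is unnecessary. For
$n=2$ there is no PMC sphere, as was shown in [Hi]. For $n=3,4$ all PMC spheres
are round, since the minimal two-spheres of $S^3$ are equators.

\bigskip

\noindent{\bf 2 -}

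For $c<0$, some new spheres can be found without the return map. The polar
solution with $a=0$ is the round sphere of curvature $h^2+c$ in a slice. By
(\ref{red}), $\partial v/\partial a$ at $a=0$ is the rotational solution of
$\Delta f=-2h^2f$ with value $1$ at the pole. This is the Legendre function
$P_\lambda$ of the cosine of the colatitude, where
$\lambda(\lambda+1)=2h^2/(h^2+c)$. Its derivative at the equator changes sign
at $\lambda=2$, that is, at $h^2=-3c/2$.

So for each small $a>0$ there is a nearby value of $h$ for which $u$ vanishes
at the first zero of $r'$. The solution is invariant under the reversal about
that time, and it returns to the axis. Lemma 4 gives a PMC sphere close to a
round one and contained in no totally geodesic hypersurface.

\bigskip

\noindent{\bf 3 -}

The two main theorems have the following consequence for arbitrary symmetric
spaces.

\head{Corollary 1}

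{\it i) All PMC spheres of $S$ are pseudo-umbilic if and only if $S$ is flat or
has rank one.

ii) Let $S$ be irreducible, of rank at least two, and not locally homothetic to
$SU(3)/SO(3)$, $SU(4)/SO(4)$, $SO(5)/(SO(2)\times SO(3))$, $G_2/SO(4)$ or their
duals. Then $S$ contains infinitely many pairwise noncongruent PMC spheres with
$|H|=h$ which are not pseudo-umbilic. This holds for every $h>0$ if $S$ is
compact, and for every large $h$ otherwise.}

\head{Proof of Corollary 1:}

In the flat case $A=hI$ by (\ref{Q}), and in rank one we use Theorem 1. A
totally geodesic isometric immersion takes PMC spheres to PMC spheres with the
same $h$ and $A$. So it suffices to find a totally geodesic immersion of
$E^2(c)\times\R$ for the converse in i), and of $E^3(c)\times\R$ for ii), with
$c\neq0$. We then use the sphere with $a=1$ and Theorem 2, respectively.

Suppose that $S$ is not flat and has rank at least two. A maximal flat subspace
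of $T_pS$ and one root vector span a Lie triple system, which is that of
$E^2(c)\times\R^{{\rm rank}\,S-1}$. This proves i).

For ii) we may assume that $S$ is noncompact, since duality preserves Lie
triple systems. Each proper subset $\Phi$ of the simple restricted roots gives
a totally geodesic $S_\Phi\times\R$, where $S_\Phi$ has Dynkin diagram $\Phi$
with the same multiplicities (see [B-C-O], also for the table of
multiplicities). If some multiplicity exceeds one, there is a simple root of
multiplicity $d\ge2$ whose double is not a root. It gives
$S_\Phi=\R H^{d+1}\supset\R H^3$. If all multiplicities are one, the excluded
spaces are those with diagram $A_2$, $A_3$, $B_2$ or $G_2$. Every other diagram
has a proper subdiagram $A_3$ or $B_2$. Then $S_\Phi$ is the symmetric space of
$SO(3,3)$ or of $SO(3,2)$, and both contain $\R H^3$. \qed

\bigskip

We do not obtain a classification in higher rank, and we do not know which of
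the spheres of Theorem 2 are embedded.

\end{document}
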